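\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cont}{\mathrm{cont}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strichartz's conjecture for differential forms]
{A short proof of Strichartz's conjecture for differential forms
on the real hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

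\begin{abstract}
We give a short proof of the theorems of Boussejra and Koufany on the
$L^2$-range of the generalized spectral projections and of the Poisson
transform for differential forms on $H^n(\R)$. These theorems, with their
exact constants and the inversion formula, follow from two opposite
inequalities. Each is obtained from the Plancherel formula by the
Cauchy--Schwarz inequality. Asymptotic expansions and hyperfunction
boundary values are not needed.
\end{abstract}

\subjclass[2020]{43A85, 43A90, 58J50}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Delta=d\delta+\delta d$ be the Hodge-de Rham Laplacian on the
$p$-forms of the real hyperbolic space $H^n(\R)=G/K$. A square-integrable
form $f$ without harmonic component is a superposition
$$
f=\sum_\sigma\int_0^\infty \cQ_{\sigma,\lambda}f\diff\lambda
$$
of eigenforms of $\Delta$, its generalized spectral projections. The index
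$\sigma$ takes at most three values. For $p<\frac{n-1}2$ it separates the
exact part of $f$ from the coexact part. Strichartz
\cite[page 146]{Strichartz} conjectured that every such $f$ satisfies
$$
\|f\|^2=\pi\lim_{R\to\infty}\sum_\sigma\int_0^\infty\frac1R\int_{B(R)}
|\cQ_{\sigma,\lambda}f(x)|^2\diff x\diff\lambda,
$$
where $B(R)$ is a ball of radius $R$. He also conjectured that every family
of eigenforms for which these averages are bounded comes from an $L^2$-form.

His analogous conjectures for functions were studied in rank one in
\cite{Ionescu,BS}, and settled in any rank by Kaizuka \cite{Kaizuka}. The
conjecture for forms was proved by Boussejra and Koufany \cite{BK}, together
with a description of the $L^2$-range of the Poisson transform
$\cP_{\sigma,\lambda}$ and an inversion formula. They later treated spinors
by the same method \cite{BKspin}. The argument of \cite{BK}, which is the
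only one we know of, has three parts. A restriction theorem gives the uniform
upper bound. The limit is computed from a scattering formula, as in
\cite{Kaizuka}. This requires the expression of the $\tau$-spherical
functions by Jacobi functions, their expansion at infinity in each case, and
a comparison of the Cartan and Iwasawa decompositions. Finally, surjectivity
is deduced by a $K$-type expansion from Helgason's conjecture for forms, due
to Gaillard and Olbrich.

The purpose of this paper is to prove the three main theorems of \cite{BK},
in all degrees and with the same uniformity, without the last two parts.
Let $\cF_{\sigma,\lambda}$ be the Helgason Fourier transform and
$\nu_\sigma$ the Plancherel density. We first prove the restriction theorem
with its asymptotically best constant: for $h$ supported in $B(R)$,
\begin{equation}\label{intro1}
\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}h\|^2
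\leqslant\Bigl(\frac1\pi+o(1)\Bigr)R\,\|h\|^2\qquad(R\to\infty).
\end{equation}
We then show that every eigenform $u$ with parameters $(\sigma,\lambda)$
and every test form $h$ satisfy
\begin{equation}\label{intro2}
|\langle h,u\rangle|^2\leqslant
\pi\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}h\|^2\,
\liminf_{R\to\infty}\frac1R\int_{B(R)}|u|^2,
\end{equation}
provided the lower limit is finite. By the Riesz representation theorem,
\eqref{intro2} makes $u$ the Poisson transform of an $L^2$-form. The
constants in \eqref{intro1} and \eqref{intro2} are reciprocal, and this
forces both the limit formula and the inversion formula.

As in \cite{BK}, we start from the Plancherel theorem and from the
differential equations satisfied by Poisson integrals, which are needed to
state the results. We quote only two further theorems, both classical: waves
propagate with speed at most one, and the unitary principal series is
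irreducible for $\lambda\neq0$.

Several of the ideas have antecedents. The derivation of a uniform
restriction estimate from the Plancherel formula and a support property goes
back to Anker \cite{Anker}, and is used in \cite{BK}. The Euclidean model for
\eqref{intro2} is the theorem of Agmon and H\"ormander \cite{AH} on Fourier
transforms of $L^2$-densities. The construction of multipliers with
controlled support from the wave equation is that of Cheeger, Gromov and
Taylor \cite{CGT}. Compactly supported multipliers also yield lower bounds of
a different kind for matrix coefficients on balls, see \cite{GK}. Our pair of
inequalities is analogous to the two-sided asymptotics of Christoffel
functions of M\'at\'e, Nevai and Totik \cite{MNT}, and the Fej\'er kernel is
used here as it is in that theory (see \cite{Gubkin} for the Paley--Wiener
setting). The last step, from Poisson transforms to spectral projections,
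follows the scheme of \cite{BK}.

The paper is organized as follows. Section 2 fixes the notation. Section 3
contains the proof of \eqref{intro1}, which Section 4 transfers to the
Poisson transform. The main theorems are stated in Section 5. We prove
\eqref{intro2} in Section 6 and deduce the theorems in Sections 7 and 8.

\section{Notations and Preliminaries}

Let $n\geqslant2$, $G=\SO_0(n,1)$, $K=\SO(n)$ and $\rho=\frac{n-1}2$. We give
$H^n(\R)=G/K$ the metric of curvature $-1$ and write $B(R)$ for the open ball
of radius $R$ about $o=eK$. The Iwasawa decomposition $G=KAN$ is written
$g\in\kappa(g)a_{H(g)}N$, where $A=\{a_t\}_{t\in\R}$ and $t\mapsto a_tK$ has
unit speed. The centralizer of $A$ in $K$ is $M=\SO(n-1)$. The Haar measure
of $K$ has mass one, and $\diff(gK)=(2\sinh t)^{n-1}\diff t\diff k$ for
$g=ka_t$, $t>0$. The Busemann function $gK\mapsto H(g^{-1}k)$ is
$1$-Lipschitz and vanishes at $o$, so
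\begin{equation}\label{busemann}
|H(g^{-1}k)|<R\qquad\text{for } gK\in B(R),\ k\in K.
\end{equation}
Throughout, $R_0=0$ if $n$ is odd and $R_0=1$ if $n$ is even.

\subsection{Differential forms}
Fix $1\leqslant p\leqslant\frac n2$, and let $\tau_p$ be the representation
of $K$ on $\bigwedge^p\C^n$. If $p<\frac n2$ we put $\tau=\tau_p$. If
$p=\frac n2$, then $\tau$ is one of the restrictions $\tau_p^\pm$ of $\tau_p$
to the two eigenspaces of the Hodge operator $\star$. Define the
representations $\sigma_q$ and $\sigma_\rho^\pm$ of $M$ in the same way. The
restriction of $(\tau,V_\tau)$ to $M$ is multiplicity free, and its set of
irreducible components is
$$
\widehat M(\tau)=
\begin{cases}
\{\sigma_{p-1},\sigma_p\}&\text{if } p<\rho,\\
\{\sigma_{p-1},\sigma_p^+,\sigma_p^-\}&\text{if } p=\rho,\\
\{\sigma_p\}&\text{if } p=\frac n2.
\end{cases}
$$
The letters $\sigma,\eta$ always denote elements of $\widehat M(\tau)$. Let
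$P_\sigma$ be the orthogonal projection of $V_\tau$ onto the component
$V_\sigma$. For $\sigma=\sigma_q$ or $\sigma_q^\pm$ we put
$c_\sigma=(\rho-q)^2$.

Forms of type $\tau$ are identified with functions $u\colon G\to V_\tau$ such
that $u(gk)=\tau(k)^{-1}u(g)$. This gives the spaces $C^\infty(G,\tau)$,
$C_c^\infty(G,\tau)$ and $L^2(G,\tau)$. On the boundary, $L^2(K,\sigma)$
consists of the square-integrable $F\colon K\to V_\sigma$ such that
$F(km)=\sigma(m)^{-1}F(k)$ for $m\in M$. We write $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for $L^2$-norms and pairings, and we set
$$
\|u\|_R^2=\frac1R\int_{B(R)}|u(g)|^2\diff(gK).
$$

\subsection{The Helgason Fourier transform}
For $\lambda\in\R$ consider the kernel
$$
e_{\sigma,\lambda}(g,k)=\sqrt{\tfrac{\dim\tau}{\dim\sigma}}\;
e^{(i\lambda-\rho)H(g^{-1}k)}P_\sigma\,\tau(\kappa(g^{-1}k))^{-1}
\in\operatorname{Hom}(V_\tau,V_\sigma).
$$
The Helgason Fourier transform of a compactly supported $h\in L^2(G,\tau)$ is
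$$
\cF_{\sigma,\lambda}h(k)=\int_{G/K}e_{\sigma,\lambda}(g,k)h(g)\diff(gK).
$$
It is a bounded continuous function of $\lambda$ with values in
$L^2(K,\sigma)$. Let $L^2(G,\tau)_\cont$ be the orthogonal complement of the
$L^2$-harmonic forms. It equals $L^2(G,\tau)$ unless $p=\frac n2$.

\begin{theorem}[Plancherel theorem \cite{Pedon}, see also \cite{Campo,CH}]
\label{plancherel}
The map $h\mapsto(\lambda\mapsto\cF_{\sigma,\lambda}h)_\sigma$ extends
continuously to $L^2(G,\tau)$. The extension vanishes on the harmonic forms,
and is a unitary operator from $L^2(G,\tau)_\cont$ onto
$$
\bigoplus_\sigma
L^2\bigl((0,\infty),\nu_\sigma(\lambda)\diff\lambda;L^2(K,\sigma)\bigr).
$$
Here, for $\sigma=\sigma_q$ or $\sigma_q^\pm$ and with constants
$C_{n,p,q}>0$,
$$
\nu_\sigma(\lambda)=\frac{C_{n,p,q}}{\lambda^2+c_\sigma}\times
\begin{cases}
\prod_{j=0}^{\rho}(\lambda^2+j^2)&\text{if $n$ is odd},\\[2pt]
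\lambda\tanh(\pi\lambda)\prod_{j=1}^{n/2}\bigl(\lambda^2+(j-\frac12)^2\bigr)
&\text{if $n$ is even}.
\end{cases}
$$
\end{theorem}

We record two consequences. First, $\lambda^2+c_\sigma$ is one of the factors
in the product. Hence there are complex polynomials $m_\sigma$ such that, on
$\R$,
\begin{equation}\label{density}
\nu_\sigma=\frac{|m_\sigma|^2}{\omega},\qquad
\omega(\lambda)=
\begin{cases}
1&\text{if $n$ is odd},\\
\lambda\coth(\pi\lambda)&\text{if $n$ is even}.
\end{cases}
\end{equation}
The function $\lambda\coth(\pi\lambda)$ is $1$-Lipschitz and at least
$1/\pi$, so in both cases
\begin{equation}\label{weight}
\frac{\omega(\lambda+s/R)}{\omega(\lambda)}\leqslant1+\pi|s|
\qquad(\lambda,s\in\R,\ R>R_0).
\end{equation}

Second, the Plancherel formula holds on either half-line. That is, if $h_0$
is the harmonic component of $h\in C_c^\infty(G,\tau)$, then
\begin{equation}\label{halfline}
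\sum_\sigma\int_\Lambda\nu_\sigma(\mu)\|\cF_{\sigma,\mu}h\|^2\diff\mu
=\|h\|^2-\|h_0\|^2
\qquad\text{for } \Lambda=(0,\infty)\text{ or }(-\infty,0).
\end{equation}
Indeed, complex conjugation in $\bigwedge^p\C^n$ commutes with $K$ and
$\Delta$. It takes $(\tau,\sigma)$ to a pair $(\bar\tau,\bar\sigma)$ which
differs from it at most in the label $\pm$, and so has the same even density.
Since $\overline{\cF_{\sigma,-\mu}h}=\cF_{\bar\sigma,\mu}\bar h$, the formula
for $h$ on $(-\infty,0)$ is the formula for $\bar h$ on $(0,\infty)$.

\section{A sharp Helgason Fourier restriction theorem}

Let $\gamma(R,\lambda)$ be the least constant such that
\begin{equation}\label{restriction}
\sum_\sigma\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}h\|^2
\leqslant\gamma(R,\lambda)\,R\,\|h\|^2
\end{equation}
for all $h\in C_c^\infty(G,\tau)$ supported in $B(R)$.

\begin{theorem}\label{th-restriction}
The function $\gamma(R,\lambda)$ is bounded for $R>R_0$ and
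$\lambda\in\R\setminus\{0\}$. Moreover, for each such $\lambda$,
$$
\limsup_{R\to\infty}\gamma(R,\lambda)\leqslant\frac1\pi.
$$
\end{theorem}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and write
$\chi(t)=\int_\R\theta(s)e^{ist}\diff s$ with $\theta$ a Schwartz function.
For $|t|<R$ we have
$$
e^{i\lambda t}=\int_\R\theta(s)e^{i(\lambda+s/R)t}\diff s.
$$
Apply $m_\sigma(-i\frac{d}{dt})$ to this identity and put $t=H(g^{-1}k)$. If
$h$ is supported in $B(R)$, it follows from \eqref{busemann} and Fubini's
theorem that
$\Psi(\mu)=(m_\sigma(\mu)\cF_{\sigma,\mu}h)_\sigma
\in\bigoplus_\sigma L^2(K,\sigma)$ satisfies
\begin{equation}\label{reproducing}
\Psi(\lambda)=\int_\R\theta(s)\Psi(\lambda+s/R)\diff s.
\end{equation}
By \eqref{density}, the left-hand side of \eqref{restriction} is
$\|\Psi(\lambda)\|^2/\omega(\lambda)$.

Let $J_+$ be the half-line of those $s$ for which $\lambda+s/R$ has the sign
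of $\lambda$, and let $J_-$ be its complement. By \eqref{halfline},
$$
\int_{J_\pm}\frac{\|\Psi(\lambda+s/R)\|^2}{\omega(\lambda+s/R)}\diff s
\leqslant R\,\|h\|^2.
$$
The Cauchy--Schwarz inequality, applied in \eqref{reproducing} on $J_+$ and
on $J_-$ separately, therefore gives
$$
\gamma(R,\lambda)^{1/2}\leqslant I_+^{1/2}+I_-^{1/2},\qquad
I_\pm=\int_{J_\pm}|\theta(s)|^2\,
\frac{\omega(\lambda+s/R)}{\omega(\lambda)}\diff s.
$$
The uniform bound follows from \eqref{weight}.

Now fix $\lambda$ and let $R\to\infty$. Every $s$ eventually lies in $J_+$,
so by dominated convergence $I_-\to0$ and
$I_+\to\int|\theta|^2=\frac1{2\pi}\int|\chi|^2$. This proves the second
assertion, because $\int|\chi|^2$ can be taken arbitrarily close to $2$.
\end{proof}

\section{Poisson transforms on differential forms}

For $\lambda\in\R$, the Poisson transform of $F\in L^2(K,\sigma)$ is
$$
\cP_{\sigma,\lambda}F(g)=\int_Ke_{\sigma,\lambda}(g,k)^*F(k)\diff k.
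$$
Thus, for every compactly supported $h\in L^2(G,\tau)$,
\begin{equation}\label{adjoint}
\langle h,\cP_{\sigma,\lambda}F\rangle=\langle\cF_{\sigma,\lambda}h,F\rangle.
\end{equation}

When $p=\rho$ we put $S=i^{1-p^2}\star d$. This operator on $p$-forms is
formally self-adjoint, and $S^2=\delta d$. Let $\cE_{\sigma,\lambda}$ be the
space of all $u\in C^\infty(G,\tau)$ such that
$$
\Delta u=(\lambda^2+c_\sigma)u\qquad\text{and}\qquad
\begin{cases}
du=0&\text{if } \sigma=\sigma_{p-1},\ p\leqslant\rho,\\
\delta u=0&\text{if } \sigma=\sigma_p,\ p<\rho,\\
\delta u=0,\ Su=\pm\lambda u&\text{if } \sigma=\sigma_p^\pm,\ p=\rho.
\end{cases}
$$
For $p=\frac n2$ only the first equation is imposed. Differentiation of the
kernel shows that
\begin{equation}\label{eigen}
\cP_{\sigma,\lambda}F\in\cE_{\sigma,\lambda}\qquad(F\in L^2(K,\sigma)),
\end{equation}
see \cite{Gaillard,Pedon}. (This fixes the labelling of $\sigma_p^\pm$.)

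\begin{proposition}\label{prop-poisson}
Let $\lambda\in\R\setminus\{0\}$. Each $\cP_{\sigma,\lambda}$ is injective on
$L^2(K,\sigma)$. For $R>R_0$ and $F_\sigma\in L^2(K,\sigma)$ we have
\begin{equation}\label{upper}
\Bigl\|\sum_\sigma\nu_\sigma(\lambda)^{1/2}\,
\cP_{\sigma,\lambda}F_\sigma\Bigr\|_R^2
\leqslant\gamma(R,\lambda)\sum_\sigma\|F_\sigma\|^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{adjoint}, the inequality \eqref{upper} is the dual of
\eqref{restriction}. For the injectivity we use, as in \cite{BKspin}, the
unitary principal series
$$
\pi_{\sigma,\lambda}(g)F(k)=e^{(i\lambda-\rho)H(g^{-1}k)}F(\kappa(g^{-1}k))
$$
on $L^2(K,\sigma)$. It is irreducible for real $\lambda\neq0$ by Bruhat's
theorem \cite{Bruhat}. Take $0\neq v\in V_\sigma$ and put
$\xi(k)=e_{\sigma,\lambda}(e,k)v$. Then $\xi$ is nonzero, hence cyclic. Since
$\langle\cP_{\sigma,\lambda}F(g),v\rangle_{V_\tau}
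=\langle F,\pi_{\sigma,\lambda}(g)\xi\rangle$,
the equation $\cP_{\sigma,\lambda}F=0$ implies $F=0$.
\end{proof}

\section{Statement of the main theorems}

Let $\cE^2_{\sigma,\lambda}$ be the space of all $u\in\cE_{\sigma,\lambda}$
for which $\|u\|_*=\sup_{R>R_0}\|u\|_R$ is finite. Let $\cE^2_{\R_>}$ be the
space of families $\psi=(\psi_\sigma)_\sigma$ of measurable functions
$(0,\infty)\times G\to V_\tau$, modulo null functions, such that
$\psi_{\sigma,\lambda}=\psi_\sigma(\lambda,\cdot)$ lies in
$\cE_{\sigma,\lambda}$ for almost every $\lambda$, and
$$
\|\psi\|_+^2=\sum_\sigma\sup_{R>R_0}\int_0^\infty
\|\psi_{\sigma,\lambda}\|_R^2\diff\lambda<\infty.
$$
The generalized spectral projections of $f\in L^2(G,\tau)_\cont$ are defined
for almost every $\lambda>0$ by
$$
\cQ_{\sigma,\lambda}f
=\nu_\sigma(\lambda)\,\cP_{\sigma,\lambda}\cF_{\sigma,\lambda}f.
$$
We write $\cQ f$ for the family of the functions
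$(\lambda,g)\mapsto\cQ_{\sigma,\lambda}f(g)$. The following three statements
are the main theorems of \cite[Section 5]{BK}.

\begin{theorem}[Spectral projections]\label{th-proj}
$(1)$ There is $C>0$ such that every $f\in L^2(G,\tau)_\cont$ satisfies
$C^{-1}\|f\|\leqslant\|\cQ f\|_+\leqslant C\|f\|$. Moreover,
\begin{equation}\label{limit-Q}
\lim_{R\to\infty}\int_0^\infty\sum_\sigma
\|\cQ_{\sigma,\lambda}f\|_R^2\diff\lambda=\frac1\pi\|f\|^2.
\end{equation}

$(2)$ The map $\cQ\colon L^2(G,\tau)_\cont\to\cE^2_{\R_>}$ is a topological
isomorphism.
\end{theorem}

\begin{theorem}[Poisson transform]\label{th-poisson}
Let $\sigma\in\widehat M(\tau)$ and $\lambda\in\R\setminus\{0\}$.

$(1)$ With a constant $C>0$ that does not depend on $\lambda$, every
$F\in L^2(K,\sigma)$ satisfies
$$
C^{-1}\|F\|\leqslant\nu_\sigma(\lambda)^{1/2}\|\cP_{\sigma,\lambda}F\|_*
\leqslant C\|F\|.
$$
Moreover,
\begin{equation}\label{limit-P}
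\lim_{R\to\infty}\|\cP_{\sigma,\lambda}F\|_R^2
=\frac{\|F\|^2}{\pi\nu_\sigma(\lambda)}.
\end{equation}

$(2)$ The map
$\cP_{\sigma,\lambda}\colon L^2(K,\sigma)\to\cE^2_{\sigma,\lambda}$ is a
topological isomorphism.
\end{theorem}

\begin{theorem}[Inversion formula]\label{th-inversion}
Let $\lambda\in\R\setminus\{0\}$ and
$u=\cP_{\sigma,\lambda}F\in\cE^2_{\sigma,\lambda}$. Then, in the norm of
$L^2(K,\sigma)$,
$$
F=\pi\nu_\sigma(\lambda)\lim_{R\to\infty}\frac1R\int_{B(R)}
e_{\sigma,\lambda}(g,\cdot)\,u(g)\diff(gK).
$$
\end{theorem}

\section{Boundary values of eigenforms}

We shall use the finite propagation speed of waves in the following form (see
\cite[Theorem 3.2.11]{BGP}). Let $c\in\R$, and let $h\in C_c^\infty(G,\tau)$
be supported in $B(r)$. Then the Cauchy problem
\begin{equation}\label{wave}
\partial_t^2w+(\Delta-c)w=0,\qquad w(0)=h,\qquad\partial_tw(0)=0
\end{equation}
has a solution of type $\tau$, smooth on $\R\times G$, with
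$\supp w(t)\subset B(r+|t|)$.

\begin{proposition}[Key estimate]\label{key}
Let $\lambda\in\R\setminus\{0\}$ and $u\in\cE_{\sigma,\lambda}$. Assume that
$\ell=\liminf_{R\to\infty}\|u\|_R^2$ is finite. Then
$u=\cP_{\sigma,\lambda}F$ for some $F\in L^2(K,\sigma)$ with
$\|F\|^2\leqslant\pi\nu_\sigma(\lambda)\,\ell$.
\end{proposition}

\begin{proof}
We shall spread a test form over a large ball in such a way that its Fourier
transform concentrates at $(\sigma,\lambda)$, while its pairing with $u$ is
almost unchanged.

\smallskip
\noindent\textbf{Step 1: selecting $\sigma$.}
Define a formally self-adjoint differential operator by
$$
D=\frac1{\lambda^2+c_\sigma}\times
\begin{cases}
d\delta&\text{if } \sigma=\sigma_{p-1},\ p\leqslant\rho,\\
\delta d&\text{if } \sigma=\sigma_p,\ p<\rho,\\
\frac12S(S\pm\lambda)&\text{if } \sigma=\sigma_p^\pm,\ p=\rho,\\
\Delta&\text{if } p=\frac n2.
\end{cases}
$$
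The equations defining the eigenspaces show that $D$ is scalar on each
$\cE_{\eta,\mu}$, and that:
\begin{itemize}
\item[(a)] $D=1$ on $\cE_{\sigma,\lambda}$, and $D=0$ on
$\cE_{\eta,\lambda}$ for $\eta\neq\sigma$;
\item[(b)] $D=0$ on $\cE_{\eta,\mu}$ for all $\mu\in\R$ if
$c_\eta\neq c_\sigma$.
\end{itemize}
Also, $D$ annihilates the $L^2$-harmonic forms, since these occur only in the
last case. Hence the elements of $DC_c^\infty(G,\tau)$ have no harmonic
component.

\smallskip
\noindent\textbf{Step 2: selecting $\lambda$.}
Let $h\in C_c^\infty(G,\tau)$ be supported in $B(r)$, and let $w$ solve
\eqref{wave} with $c=c_\sigma$. For $T>0$ put
$$
h_T=D\Bigl(\frac2T\int_0^T\cos(\lambda t)\,w(t)\diff t\Bigr).
$$
This is a smooth form supported in $B(r+T)$.

Let $v\in\cE_{\eta,\mu}$, with any $\eta$ and any real $\mu$. By (b) we have
$(\Delta-c_\sigma)Dv=\mu^2Dv$. Since $w(t)$ has compact support, integration
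by parts shows that $y(t)=\langle w(t),Dv\rangle$ satisfies $y''=-\mu^2y$.
As $y'(0)=0$, we get $y(t)=\cos(\mu t)\langle h,Dv\rangle$. Therefore
\begin{equation}\label{multiplier}
\langle h_T,v\rangle=\varphi_T(\mu)\langle h,Dv\rangle,
\end{equation}
where
$$
\varphi_T(\mu)=\frac2T\int_0^T\cos(\lambda t)\cos(\mu t)\diff t
=\frac{\sin T(\mu-\lambda)}{T(\mu-\lambda)}
+\frac{\sin T(\mu+\lambda)}{T(\mu+\lambda)}.
$$
Take $v=u$. Since $Du=u$ and $\varphi_T(\lambda)\to1$, we obtain
\begin{equation}\label{pairing}
\lim_{T\to\infty}\langle h_T,u\rangle=\langle h,u\rangle.
\end{equation}

Next let $v$ run through the range of $\cP_{\eta,\mu}$. By \eqref{adjoint}
and \eqref{eigen}, the identity \eqref{multiplier} becomes
$\cF_{\eta,\mu}h_T=\varphi_T(\mu)\cF_{\eta,\mu}Dh$. Let $\Lambda$ be the
half-line containing $\lambda$. Then \eqref{halfline} gives
$$
T\|h_T\|^2=\int_\Lambda T\varphi_T(\mu)^2a(\mu)\diff\mu,\qquad
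a(\mu)=\sum_\eta\nu_\eta(\mu)\|\cF_{\eta,\mu}Dh\|^2.
$$
The function $a$ is continuous and integrable. By (a), \eqref{adjoint} and
\eqref{eigen}, we have
$a(\lambda)=\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}h\|^2$.

The second term of $\sqrt T\varphi_T$ is bounded on $\Lambda$ by
$T^{-1/2}|\lambda|^{-1}$, so it tends to $0$ in $L^2(\Lambda,a\diff\mu)$. The
square of the first term is $\pi$ times the Fej\'er kernel
$\frac{\sin^2Tx}{\pi Tx^2}$ at $x=\mu-\lambda$. This kernel has integral one
and tends to $0$ uniformly outside each neighborhood of $x=0$. Consequently
\begin{equation}\label{fejer}
\lim_{T\to\infty}T\|h_T\|^2=\pi a(\lambda)
=\pi\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}h\|^2.
\end{equation}

\smallskip
\noindent\textbf{Step 3: duality.}
By the Cauchy--Schwarz inequality on $B(r+T)$,
$$
|\langle h_T,u\rangle|^2\leqslant(r+T)\,\|h_T\|^2\,\|u\|_{r+T}^2.
$$
Taking the lower limit and using \eqref{pairing} and \eqref{fejer}, we find
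$$
|\langle h,u\rangle|^2\leqslant
\pi\nu_\sigma(\lambda)\,\ell\,\|\cF_{\sigma,\lambda}h\|^2
\qquad\text{for all } h\in C_c^\infty(G,\tau).
$$
Thus $\cF_{\sigma,\lambda}h\mapsto\langle h,u\rangle$ is a well-defined
bounded linear functional on a subspace of $L^2(K,\sigma)$. The Riesz
representation theorem gives $F\in L^2(K,\sigma)$ with
$\|F\|^2\leqslant\pi\nu_\sigma(\lambda)\ell$ and
$$
\langle h,u\rangle=\langle\cF_{\sigma,\lambda}h,F\rangle
=\langle h,\cP_{\sigma,\lambda}F\rangle
$$
for all $h$. Hence $u=\cP_{\sigma,\lambda}F$.
\end{proof}

\section{Proof of Theorems \ref{th-poisson} and \ref{th-inversion} --
The Poisson transform}

\noindent\textbf{Proof of Theorem \ref{th-poisson}.}
Let $F\in L^2(K,\sigma)$ and $u=\cP_{\sigma,\lambda}F$. By \eqref{upper},
\begin{equation}\label{upper1}
\nu_\sigma(\lambda)\|u\|_R^2\leqslant\gamma(R,\lambda)\|F\|^2.
\end{equation}
Theorem \ref{th-restriction} now gives the upper bound in $(1)$. In
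particular Proposition \ref{key} applies to $u$, and by injectivity the
boundary form it provides is $F$. Together with \eqref{upper1} and the second
assertion of Theorem \ref{th-restriction}, this yields
$$
\frac{\|F\|^2}{\pi\nu_\sigma(\lambda)}
\leqslant\liminf_{R\to\infty}\|u\|_R^2
\leqslant\limsup_{R\to\infty}\|u\|_R^2
\leqslant\frac{\|F\|^2}{\pi\nu_\sigma(\lambda)}.
$$
This proves \eqref{limit-P}, and hence the lower bound in $(1)$. Finally,
Proposition \ref{key} applies to every element of $\cE^2_{\sigma,\lambda}$,
so $\cP_{\sigma,\lambda}$ is onto. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th-inversion}.}
Define an operator on $L^2(K,\sigma)$ by
$$
U_RF=\frac{\pi\nu_\sigma(\lambda)}R\,
\cF_{\sigma,\lambda}\bigl(\mathbf 1_{B(R)}\cP_{\sigma,\lambda}F\bigr).
$$
We must show that $U_RF\to F$. By \eqref{adjoint},
$\langle U_RF,F\rangle=\pi\nu_\sigma(\lambda)\|\cP_{\sigma,\lambda}F\|_R^2$.
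Thus $0\leqslant U_R\leqslant\pi\gamma(R,\lambda)$ by \eqref{upper1}, and
$\langle U_RF,F\rangle\to\|F\|^2$ by \eqref{limit-P}. It follows that
$$
\|U_RF-F\|^2\leqslant
\bigl(\pi^2\gamma(R,\lambda)^2+1\bigr)\|F\|^2-2\langle U_RF,F\rangle,
$$
and the upper limit of the right-hand side is at most $0$ by Theorem
\ref{th-restriction}. \qed

\section{Proof of Theorem \ref{th-proj} -- The spectral projections}

\noindent\textbf{Proof of item (1).}
Let $f\in L^2(G,\tau)_\cont$ and put
$b_\sigma(\lambda)=\nu_\sigma(\lambda)\|\cF_{\sigma,\lambda}f\|^2$, so that
$\sum_\sigma\int_0^\infty b_\sigma=\|f\|^2$. For almost every $\lambda$,
Theorem \ref{th-poisson} shows that
$\cQ_{\sigma,\lambda}f\in\cE_{\sigma,\lambda}$ and
$$
\sup_{R>R_0}\|\cQ_{\sigma,\lambda}f\|_R^2\leqslant C^2b_\sigma(\lambda),
\qquad
\lim_{R\to\infty}\|\cQ_{\sigma,\lambda}f\|_R^2=\frac1\pi b_\sigma(\lambda).
$$
Integration gives $\|\cQ f\|_+\leqslant C\|f\|$. Dominated convergence gives
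\eqref{limit-Q}, which in turn implies
$\|\cQ f\|_+^2\geqslant\frac1\pi\|f\|^2$.

\medskip
\noindent\textbf{Proof of item (2).}
Only surjectivity remains. Let $\psi\in\cE^2_{\R_>}$, and let $j$ run through
the integers. By Fatou's lemma,
\begin{equation}\label{fatou}
\sum_\sigma\int_0^\infty\liminf_{j\to\infty}\|\psi_{\sigma,\lambda}\|_j^2
\diff\lambda\leqslant\|\psi\|_+^2<\infty.
\end{equation}
So for almost every $\lambda$, Proposition \ref{key} provides
$F_{\sigma,\lambda}\in L^2(K,\sigma)$ with
$$
\psi_{\sigma,\lambda}
=\nu_\sigma(\lambda)\cP_{\sigma,\lambda}F_{\sigma,\lambda},\qquad
\nu_\sigma(\lambda)\|F_{\sigma,\lambda}\|^2
\leqslant\pi\liminf_{j\to\infty}\|\psi_{\sigma,\lambda}\|_j^2.
$$
The map $\lambda\mapsto F_{\sigma,\lambda}$ is measurable. Indeed, by Theorem
\ref{th-inversion} it is the limit almost everywhere of the maps
$\lambda\mapsto\frac\pi j\cF_{\sigma,\lambda}
(\mathbf 1_{B(j)}\psi_{\sigma,\lambda})$, which are measurable by Fubini's
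theorem. By \eqref{fatou}, it is square-integrable for
$\nu_\sigma(\lambda)\diff\lambda$. Theorem \ref{plancherel} then gives
$f\in L^2(G,\tau)_\cont$ with $\cF_{\sigma,\lambda}f=F_{\sigma,\lambda}$ for
all $\sigma$ and almost all $\lambda$. This means that $\cQ f=\psi$. \qed

\begin{remark}
Formula \eqref{limit-Q} also holds with the integrand
$\|\sum_\sigma\cQ_{\sigma,\lambda}f\|_R^2$. To see this, put
$b=\sum_\sigma b_\sigma$. For each choice of signs, \eqref{upper} gives
$$
\Bigl\|\sum_\sigma\pm\cQ_{\sigma,\lambda}f\Bigr\|_R^2
\leqslant\gamma(R,\lambda)\,b(\lambda).
$$
Each of these finitely many quantities thus has upper limit at most
$b(\lambda)/\pi$. Their mean is $\sum_\sigma\|\cQ_{\sigma,\lambda}f\|_R^2$,
which tends to $b(\lambda)/\pi$. Hence each of them tends to
$b(\lambda)/\pi$, and dominated convergence applies as before.
\end{remark}

\end{document}
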